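\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\sK}{\mathcal{K}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\mX}{\mathfrak{X}}
\newcommand{\Tr}{\mathbb{T}\mathrm{r}}
\newcommand{\ind}{{\uparrow}}

\title{2-Characters, Crossed Products, and Marks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rumynin and Wendland proved that the Ganter-Kapranov 2-character of a
2-group is a mark homomorphism of its Burnside ring.
We give a short, self-contained proof of this theorem.
The entries of a 2-representation add up to a crossed product algebra,
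and both sides of the theorem are sums of values of one commutator in
this algebra.
The same commutator yields Osorno's formula and its extension to
crossed modules.
\end{abstract}

\noindent
{\em Keywords:} 2-character, crossed module, crossed product, Burnside ring.

\bigskip

A 2-representation has two kinds of numerical invariants.
One is the 2-character of Ganter and Kapranov \cite{GK}.
The other consists of the marks of the generalised Burnside ring of
Gunnells, Rose and Rumynin \cite{GRR}.
Rumynin and Wendland showed that each value of the 2-character is an
explicit mark \cite[Theorem 5.2]{RW}.
This paper gives a simpler proof of their theorem (Theorem~\ref{main})
under the same hypotheses.
In particular, both groups in the crossed module may be infinite,
the field need not be algebraically closed,
and 2-representations need not be strict or unital.

The proof in \cite{RW} begins by realising a 2-representation as a
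strict action on a sum of possibly infinite dimensional matrix algebras.
This step needs a comparison of two bicategories of 2-vector spaces,
a theory of weak actions on algebras, an extension lemma and a
realisation of cocycles by projective representations
\cite[Sections 1--3]{RW}.
Rumynin and Young return to the theorem in the finite case and extend
it to Real 2-representations \cite{RY}.
They develop strictification and induction in an equivariant Morita
bicategory, then compute induced categorical characters in terms of
loop spaces.
For more recent accounts of 2-characters see \cite{HXZ,PW}.

Our proof needs no strictification, Morita theory or cocycles.
The axioms of a 2-representation say that the direct sum of all its
matrix entries is an associative algebra.
In this algebra the Ganter-Kapranov operator becomes
$s\mapsto\tau(h)usu^{-1}$, and the pull-backs that occur in a mark
become inner automorphisms.
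The theorem then reduces to the fact that a conjugate of a commutator
is the commutator of the conjugates.
We take definitions from \cite{RW}, but use no results from it or from
the other references.

In Section~\ref{s1} we write out the definition of a 2-representation.

In Section~\ref{s2} we read this definition as the definition of a
crossed product (Lemma~\ref{algebra}).
This idea is borrowed.
For groups it belongs to the theory of strongly graded rings \cite{Da}.
For $C^*$-algebras it is the description of weak actions by saturated
Fell bundles, due to Buss, Meyer and Zhu for groups \cite{BMZ} and to
Buss and Meyer for crossed modules \cite[Theorem 2.11]{BM}.
Bartlett's equivariant gerbes are a geometric relative \cite{Ba}.

Sections~\ref{s3} and~\ref{s4} define induction, the Burnside ring and
the marks.
The statement of the main theorem presupposes that the Burnside ring is
the Grothendieck ring of 2-representations.
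This is known \cite[Proposition 4.2]{RW} (cf.\ \cite{El,Os}).
We reprove it by the usual matrix argument of Clifford theory, so that
no work is left in a citation.

Section~\ref{s5} contains the commutator formula
(Proposition~\ref{commutator}) and the main theorem.
The calculations there rest only on Lemma~\ref{algebra} and the
definitions.
They share one step with \cite{RW}, and with Frobenius's formula for an
induced character: the trace of a monomial matrix is a sum over fixed
points.
Our contribution is the use of one commutator to compute every term on
both sides.

In Section~\ref{s6} we expand the commutator in a basis.
This gives Osorno's formula \cite{Os} and a version of it for crossed
modules.

\section{2-Representations}
\label{s1}

Fix a field $\bK$ and a crossed module $\sK=(H\xrightarrow{\partial}G)$,
with the action of $G$ on $H$ written $h\mapsto{}^gh$.
Put $\pi=\pi_1(\sK)=G/\partial(H)$ and write $\bar g$ for the image of
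$g\in G$ in $\pi$.
A subgroup $Q\leq\pi$ with inverse image $\widehat Q\leq G$ defines a
crossed module $\sK_Q=(H\to\widehat Q)$.

In the bicategory of 2-vector spaces \cite{KV}, a 1-morphism is a
matrix of finite dimensional vector spaces and a 2-morphism is a matrix
of linear maps.
We index rows and columns by finite sets.
The composition of 1-morphisms is
$(U\diamond V)_{x,z}=\bigoplus_y U_{x,y}\otimes V_{y,z}$.
A {\em 2-representation} $\Theta$ of $\sK$ is a weak 2-functor from the
2-group of $\sK$ to this bicategory.
Explicitly \cite[Section 1]{RW}, it consists of a finite set $X$, whose
size is the {\em degree}, an $X\times X$-matrix $\Theta(g)$ for each
$g\in G$, and the following data.
\begin{itemize}
\item[(R1)]
Isomorphisms
$\bigoplus_y\Theta(f)_{x,y}\otimes\Theta(g)_{y,z}\to\Theta(fg)_{x,z}$,
written $s\otimes t\mapsto st$.
The pentagon axiom reads $(rs)t=r(st)$.
\item[(R2)]
An isomorphism from the unit matrix to $\Theta(1)$.
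Thus $\Theta(1)_{x,y}=0$ for $x\neq y$, and $\Theta(1)_{x,x}$ is a line
with a chosen basis vector $e_x$.
The triangle axioms read $e_xs=s=se_y$ for $s\in\Theta(g)_{x,y}$.
\item[(R3)]
Linear maps $\Theta(g)_{x,y}\to\Theta(\partial(h)g)_{x,y}$ for $h\in H$,
written $s\mapsto h\cdot s$.
Functoriality reads $1\cdot s=s$ and $h\cdot(k\cdot s)=(hk)\cdot s$.
Naturality of (R1) reads
\begin{equation}
\label{natural}
(h\cdot s)(k\cdot t)=(h\;{}^fk)\cdot(st)
\quad\mbox{for }s\in\Theta(f)_{x,y},\ t\in\Theta(g)_{y,z}.
\end{equation}
\end{itemize}
An {\em equivalence} $\Theta\simeq\Theta'$ is a quasi-invertible matrix
$M$ together with isomorphisms
$\Theta(g)\diamond M\Rightarrow M\diamond\Theta'(g)$ compatible with
the data (R1)--(R3).

The {\em direct sum} $\Theta\boxplus\Theta'$ is given by block diagonal
matrices on $X\sqcup X'$.
The {\em tensor product} $\Theta\boxtimes\Theta'$ has the set
$X\times X'$ and the entries
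$\Theta(g)_{x,y}\otimes\Theta'(g)_{x',y'}$, with all data defined
factorwise.

Suppose $P,Q\leq\pi$ and $g\in G$ satisfy $\bar gP\bar g^{-1}\leq Q$.
A 2-representation $\Psi$ of $\sK_Q$ has a {\em pull-back} $\Psi^g$ to
$\sK_P$.
Its matrices are $\Psi^g(f)=\Psi(gfg^{-1})$, its products and units are
those of $\Psi$, and $h$ acts on it as ${}^gh$ acts on $\Psi$.
The subgroup $P$ will be clear from the context.

\section{Crossed product of a 2-representation}
\label{s2}

By a {\em crossed product} over $\sK$ we mean a unital associative
graded $\bK$-algebra $S=\bigoplus_{g\in G}S_g$ with a group
homomorphism $\tau:H\to S^\times$ satisfying three conditions.
\begin{itemize}
\item[(C1)]
$S_1$ is the algebra $\bK^X$ of functions on a finite set $X$.
We denote its primitive idempotents by $e_x$.
\item[(C2)]
Each $S_g$ contains an invertible element of $S$.
We call such an element a {\em lift} of $g$.
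\item[(C3)]
$\tau(h)\in S_{\partial(h)}$ and $s\,\tau(h)=\tau({}^gh)\,s$ for all
$h\in H$, $s\in S_g$.
\end{itemize}
Isomorphisms of crossed products must preserve the grading and $\tau$.

Let $w$ be a lift of $g$.
Then $w^{-1}$ is a lift of $g^{-1}$, and $S_g=S_1w$.
Conjugation by $w$ is an automorphism of $S_1$, which depends only on
$g$ because $S_1$ is commutative.
We obtain an action of $G$ on $X$ such that
\begin{equation}
\label{action}
we_xw^{-1}=e_{gx},
\qquad
e_xS_ge_y=
\begin{cases}
\bK\,e_xw & \mbox{if } x=gy,\\
0 & \mbox{otherwise.}
\end{cases}
\end{equation}
By (C3), $\tau(h)$ is a lift of $\partial(h)$ that commutes with $S_1$.
Hence the action factors through $\pi$.

\begin{lemma}
\label{algebra}
Let $\Theta$ be a 2-representation of $\sK$.
Put $S_g=\bigoplus_{x,y}\Theta(g)_{x,y}$ and multiply by {\rm (R1)},
setting $\Theta(f)_{x,y}\Theta(g)_{y',z}=0$ for $y\neq y'$.
Then $S=\bigoplus_gS_g$ with $\tau(h)=h\cdot1$ is a crossed product,
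in which
\begin{equation}
\label{recover}
\Theta(g)_{x,y}=e_xS_ge_y,\qquad h\cdot s=\tau(h)s.
\end{equation}
\end{lemma}

\begin{proof}
By (R1) and (R2), $S$ is an associative graded algebra with
$1=\sum_xe_x$, and both (C1) and the first equality in \eqref{recover}
hold.

The dimension matrices of $\Theta(g)$ and $\Theta(g^{-1})$ have entries
in $\bN$ and are mutually inverse, so they are permutation matrices.
Pick a non-zero vector in each non-zero entry of $\Theta(g)$ and let
$w$ be their sum.
Form $w'$ from $\Theta(g^{-1})$ in the same way.
The maps (R1) are injective, so the functions $ww',w'w\in\bK^X$ vanish
nowhere.
Thus $w$ is invertible, which is (C2).

By linearity, \eqref{natural} holds for all $s\in S_f$, $t\in S$.
With $s=1$, $k=1$ it gives $\tau(h)t=h\cdot t$.
In particular, $\tau(h)\tau(k)=\tau(hk)$, while $\tau(1)=1$.
With $h=1$, $t=1$ it gives $s\tau(k)=\tau({}^fk)s$, which is (C3).
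\end{proof}

No information is lost in passing to $S$.

\begin{lemma}
\label{converse}
Every crossed product comes from a 2-representation.
Two 2-representations are equivalent if and only if their crossed
products are isomorphic.
\end{lemma}

\begin{proof}
Given $S$, define $\Theta$ by \eqref{recover}.
Let $u,w$ be lifts of $f,g$.
By \eqref{action}, the source and the target of the map in (R1) vanish
unless $x=fgz$.
In that case the map sends the basis vector $e_xu\otimes e_{gz}w$ to
the basis vector $e_xuw$.
Thus (R1) holds.
Condition (R2) follows from (C1), and (R3) follows from (C3).

Consider an equivalence $\Theta\simeq\Theta'$.
The dimension matrix of $M$ is invertible over $\bN$, so it is the
matrix of a bijection.
Use this bijection to identify $X$ with $X'$, and choose a basis vector
$m_x$ in each line $M_{x,x}$.
The isomorphisms $\Theta(g)\diamond M\Rightarrow M\diamond\Theta'(g)$
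take the form
$$
s\otimes m_y\mapsto m_x\otimes\varphi(s)
$$
for linear bijections $\varphi:\Theta(g)_{x,y}\to\Theta'(g)_{x,y}$.
Compatibility with (R1), (R2) and (R3) reads
$\varphi(st)=\varphi(s)\varphi(t)$, $\varphi(e_x)=e'_x$ and
$\varphi(h\cdot s)=h\cdot\varphi(s)$.
So $\varphi$ is an isomorphism of crossed products.
Conversely, an isomorphism $\varphi$ matches the primitive idempotents
of $S_1$ and $S'_1$, and so identifies $X$ with $X'$.
The same formula, with $M$ the unit matrix, then defines an equivalence.
\end{proof}

\section{Corners and induction}
\label{s3}

Let $\Theta$ be a 2-representation and let $\pi_x\leq\pi$ be the
stabiliser of $x\in X$.
The lines $\Theta(g)_{x,x}$ with $\bar g\in\pi_x$ form a degree one
2-representation $\Theta_x$ of $\sK_{\pi_x}$, the {\em corner} of
$\Theta$ at $x$.
Its crossed product is $e_xSe_x$, with the homomorphism
$h\mapsto e_x\tau(h)$.

Let $Q\leq\pi$ have finite index and let $\Psi$ be a degree one
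2-representation of $\sK_Q$.
We say that $\Theta$ is {\em induced from $\Psi$} if $X$ is a single
orbit and contains a point $o$ with $\pi_o=Q$ and $\Theta_o\simeq\Psi$.

\begin{prop}
\label{induction}
\leavevmode
\begin{enumerate}
\item
For any 2-representation $\Theta$ and any $x\in X$, $g\in G$ we have
$\Theta_x\simeq(\Theta_{gx})^g$.
\item
A 2-representation $\Psi\ind$ induced from $\Psi$ exists and is unique
up to equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{converse} we may work with crossed products.

{\bf 1.}
Conjugation by a lift of $g$ sends $e_xS_fe_x$ onto
$e_{gx}S_{gfg^{-1}}e_{gx}$, and $e_x\tau(h)$ to $e_{gx}\tau({}^gh)$.
It is the required isomorphism.

{\bf 2.}
Let $(R,\rho)$ be the crossed product of $\Psi$.
Put $X=G/\widehat Q$, $o=\widehat Q$, and choose representatives
$t_x\in x$ with $t_o=1$.
Let $S$ be the algebra of $X\times X$-matrices over $R$, with matrix
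units $E_{x,y}$.
Set
$$
\deg(rE_{x,y})=t_xqt_y^{-1}\ \mbox{ for }r\in R_q,
\qquad
\tau(h)=\sum_x\rho({}^{t_x^{-1}}h)E_{x,x}.
$$
Then $S_1=\bigoplus_x\bK E_{x,x}$, and $\tau$ is a homomorphism with
$\tau(h)\in S_{\partial(h)}$.
If $r_y\in R$ is a lift of $t_{gy}^{-1}gt_y$, the monomial matrix
$\sum_yr_yE_{gy,y}$ is a lift of $g$.
For $r\in R_q$ and $g=t_xqt_y^{-1}$ we have
$$
rE_{x,y}\,\tau(h)
=r\rho({}^{t_y^{-1}}h)E_{x,y}
=\rho({}^{t_x^{-1}g}h)\,rE_{x,y}
=\tau({}^gh)\,rE_{x,y}.
$$
So $S$ is a crossed product.
Its $G$-set is $G/\widehat Q$ and its corner at $o$ is $(R,\rho)$.

Let $(S',\tau')$ be any crossed product with this $G$-set and this
corner.
Choose lifts $w_x\in S'$ of the elements $t_x$.
Since $w_xe_ow_x^{-1}=e_x$, the map $r\mapsto w_xrw_y^{-1}$ is a
bijection from $R=e_oS'e_o$ to $e_xS'e_y$.
Hence $rE_{x,y}\mapsto w_xrw_y^{-1}$ is an isomorphism of graded
algebras $S\to S'$.
It sends $\tau(h)$ to
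$\sum_xw_xe_o\tau'({}^{t_x^{-1}}h)w_x^{-1}=\sum_xe_x\tau'(h)=\tau'(h)$.
\end{proof}

This is the same induction as in \cite[Section 3]{RW}.
There $\Psi$ is afforded by a full matrix algebra $A$, and its induction
by a sum $\bigoplus_x(t_x,A)$ of copies of $A$.
By construction, each summand supplies one simple object, $G$ permutes
the summands as it permutes the cosets, and $\sK_Q$ acts on $(1,A)$ as
it does on $A$.
So that 2-representation is induced from $\Psi$ in our sense.

\section{Burnside ring and marks}
\label{s4}

Assume that $\pi$ is finite.
For $Q\leq\pi$, let $\Phi(Q)$ be the set of equivalence classes of
degree one 2-representations of $\sK_Q$.
It is an abelian group under $\boxtimes$, with inverses given by the
dual lines.
Applying Proposition~\ref{induction}(1) to $\Psi\in\Phi(Q)$ itself, we
get $\Psi^q\simeq\Psi$ for $q\in\widehat Q$.
Therefore $\Psi^{qg}=(\Psi^q)^g\simeq\Psi^g$.
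In particular, the class of $\Psi^g$ depends only on $\bar g$, and we
may use exponents from $\pi$.

The {\em Burnside ring} $\bB_\bZ(\sK)$ is the free abelian group on the
pairs $\langle\Psi,Q\rangle$, where $Q\leq\pi$ and $\Psi\in\Phi(Q)$,
taken up to the conjugation
$\langle\Psi,Q\rangle=\langle\Psi^g,g^{-1}Qg\rangle$.
Its product is
$$
\langle\Psi,Q\rangle\,\langle\Omega,Q'\rangle
=\sum_{QgQ'\in Q\backslash\pi/Q'}
\langle\Psi\boxtimes\Omega^{g^{-1}},\,Q\cap gQ'g^{-1}\rangle,
$$
with both tensor factors restricted to the intersection.
We put $\bB_\bK(\sK)=\bK\otimes\bB_\bZ(\sK)$.

\begin{prop}
\label{ring}
The map $\langle\Psi,Q\rangle\mapsto[\Psi\ind]$ is an isomorphism from
$\bB_\bZ(\sK)$ to the Grothendieck ring of 2-representations of $\sK$.
\end{prop}

\begin{proof}
By Proposition~\ref{induction}(1), the pairs $(\Theta_x,\pi_x)$ along
an orbit form one conjugacy class.
Together with Proposition~\ref{induction}(2), this shows that the map
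is well defined.
Together with Lemma~\ref{converse}, it shows the same for the additive
map $[\Theta]\mapsto\sum_x\langle\Theta_x,\pi_x\rangle$, where $x$ runs
over orbit representatives.
By \eqref{action}, the matrices $\Theta(g)$ are block diagonal with one
block for each orbit, so $\Theta$ is the direct sum of the
$\Theta_x\ind$.
Hence the two maps are mutually inverse.

The orbits of $\Psi\ind\boxtimes\Omega\ind$ are represented by the
points $(o,go')$, one for each double coset $QgQ'$.
Such a point has stabiliser $Q\cap gQ'g^{-1}$.
Its corner is the tensor product of the restricted corners at $o$ and
$go'$, that is, $\Psi\boxtimes\Omega^{g^{-1}}$.
So the products agree.
\end{proof}

Suppose that $|\pi|$ is invertible in $\bK$.
A subgroup $P\leq\pi$ and a homomorphism $\alpha:\Phi(P)\to\bK^\times$
define a {\em mark} \cite{GRR,RW}.
It is the linear map $f_P^\alpha:\bB_\bK(\sK)\to\bK$ given by
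\begin{equation}
\label{mark}
f_P^\alpha(\langle\Psi,Q\rangle)
=\frac1{|Q|}\sum_{g\in\pi,\ gPg^{-1}\leq Q}\alpha(\Psi^g).
\end{equation}

\section{The 2-character as a mark}
\label{s5}

Fix $a,b\in G$ and $h\in H$ with $\partial(h)aba^{-1}=b$.
Let $P\leq\pi$ be the subgroup generated by $\bar a$ and $\bar b$.

We recall the definition of the 2-character of a 2-representation
$\Theta$ from \cite{GK} and \cite[Section 5]{RW}.
The categorical trace of $\Theta(b)$ is the vector space
$\Tr\,\Theta(b)=\bigoplus_x\Theta(b)_{x,x}$.
Let $p_y\otimes q_y$ be the preimage of $e_y$ under the isomorphism
$(\Theta(a)\diamond\Theta(a^{-1}))_{y,y}\to\Theta(1)_{y,y}$.
It is a pure tensor, since the source is a tensor product of two lines.
The {\em Ganter-Kapranov 2-character} $\mX_\Theta(b,a,h)$ is the trace
of the operator
$$
\bX:\Tr\,\Theta(b)\to\Tr\,\Theta(b),
\qquad
\bX(s)=h\cdot\sum_yp_y\,s\,q_y .
$$

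Choose any lifts $u$ of $a$ and $v$ of $b$ in the crossed product of
$\Theta$, and form the {\em commutator}
$$
c=\tau(h)\,uvu^{-1}v^{-1}.
$$
It is invertible and has degree $\partial(h)aba^{-1}b^{-1}=1$.
In other words, it is a function $c:X\to\bK^\times$.

\begin{prop}
\label{commutator}
Let $X^P$ be the set of points of $X$ fixed by $P$. Then
$$
\mX_\Theta(b,a,h)=\sum_{x\in X^P}c(x).
$$
\end{prop}

\begin{proof}
By \eqref{action}, the vectors $e_xv=e_xve_x$ with $bx=x$ form a basis
of $\Tr\,\Theta(b)$.
We have $p_y\otimes q_y=e_yu\otimes u^{-1}e_y$, because these two
factors multiply to $e_y$.
Only $y=ax$ contributes to $\bX(e_xv)$, and
$$
\bX(e_xv)=\tau(h)\,u\,e_xv\,u^{-1}=e_{ax}\,c\,v=c(ax)\,e_{ax}v .
$$
The diagonal entry of $\bX$ at $x$ is therefore $c(x)$ if $ax=x$, and
zero otherwise.
\end{proof}

By this formula and Lemma~\ref{converse}, $\mX_\Theta(b,a,h)$ depends
only on the equivalence class of $\Theta$.
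It is additive in $\Theta$, and it is non-zero if $\Theta$ has degree
one.
It is also multiplicative: for $\Theta\boxtimes\Theta'$ the lifts
$u\otimes u'$ and $v\otimes v'$ give the commutator
$(x,x')\mapsto c(x)c'(x')$.
For finite $\pi$ we thus obtain an algebra homomorphism
$$
\mX(b,a,h):\bB_\bK(\sK)\to\bK,
\qquad
\langle\Psi,Q\rangle\mapsto\mX_{\Psi\ind}(b,a,h).
$$
Since $a,b\in\widehat P$, the same remarks apply to $\sK_P$ and give a
group homomorphism
$$
\alpha:\Phi(P)\to\bK^\times,
\qquad
\alpha(\Omega)=\mX_\Omega(b,a,h).
$$

\begin{theorem}[{Rumynin and Wendland \cite[Theorem 5.2]{RW}}]
\label{main}
If $\pi$ is finite and $|\pi|$ is invertible in $\bK$, then
$$
\mX(b,a,h)=f_P^\alpha .
$$
\end{theorem}

\begin{proof}
We evaluate both sides on $\langle\Psi,Q\rangle$.
Let $\Theta=\Psi\ind$, with $S,X,o,u,v,c$ as above.
We may take $\Psi=\Theta_o$.

An element $g\in G$ satisfies $\bar gP\bar g^{-1}\leq Q$ if and only if
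$g^{-1}o\in X^P$.
Take such a $g$ and a lift $w\in S$ of it.
By definition, the crossed product of $\Psi^g$ has the component
$e_oS_{gfg^{-1}}e_o$ in degree $f\in\widehat P$, and $h$ is represented
in it by $e_o\tau({}^gh)=e_ow\tau(h)w^{-1}$.
The elements $wuw^{-1}$ and $wvw^{-1}$ commute with $e_o$, since their
degrees fix $o$.
So $e_owuw^{-1}$ and $e_owvw^{-1}$ are lifts of $a$ and $b$ for
$\Psi^g$.
The resulting commutator is
$$
e_o\,wcw^{-1}=c(g^{-1}o)\,e_o .
$$
Proposition~\ref{commutator} for $\Psi^g$ now gives
\begin{equation}
\label{term}
\alpha(\Psi^g)=c(g^{-1}o).
\end{equation}
Each point of $X$ equals $g^{-1}o$ for exactly $|Q|$ elements $g\in\pi$.
By \eqref{mark}, \eqref{term} and Proposition~\ref{commutator}
for~$\Theta$,
\[
f_P^\alpha(\langle\Psi,Q\rangle)
=\frac1{|Q|}\sum_{g\in\pi,\ g^{-1}o\in X^P}c(g^{-1}o)
=\sum_{x\in X^P}c(x)
=\mX_\Theta(b,a,h).
\qedhere
\]
\end{proof}

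The proof of \eqref{term} does not use the hypotheses on $\pi$.
Hence, for any field, any crossed module and any subgroup $Q\leq\pi$ of
finite index,
$$
\mX_{\Psi\ind}(b,a,h)
=\sum_{Qg\in Q\backslash\pi,\ gPg^{-1}\leq Q}\mX_{\Psi^g}(b,a,h).
$$

\section{Osorno formula for a crossed module}
\label{s6}

We keep the notation $a,b,h,P$.
Let $\Theta$ be any 2-representation of $\sK$.
Choose a lift $w_g$ of every $g\in G$, with $w_1=1$.
The equations
$$
w_fw_g=\theta(f,g)\,w_{fg},
\qquad
\tau(k)=\lambda(k)\,w_{\partial(k)}
$$
define functions $\theta(f,g),\lambda(k):X\to\bK^\times$.
We write $\theta^x(f,g)$ and $\lambda^x(k)$ for their values at $x$.
Associativity of $S$ says that $\theta\in Z^2(G,(\bK^\times)^X)$.

\begin{cor}
\label{osorno}
In this notation,
$$
\mX_\Theta(b,a,h)
=\sum_{x\in X^P}
\frac{\lambda^x(h)\;\theta^x(\partial(h),ab)\;\theta^x(a,b)}{\theta^x(b,a)} .
$$
\end{cor}

\begin{proof}
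Take $u=w_a$ and $v=w_b$, so that $c\,w_bw_a=\tau(h)w_aw_b$.
The left side is $c\,\theta(b,a)w_{ba}$.
Since $\tau(h)$ commutes with $S_1$ and $\partial(h)ab=ba$, the right
side is $\theta(a,b)\lambda(h)\theta(\partial(h),ab)w_{ba}$.
Solve for $c$ and apply Proposition~\ref{commutator}.
\end{proof}

This is a formula of the kind asked for in \cite[Conjecture 1]{RW},
written in terms of cochains.
If $H$ is trivial, its terms are $\theta^x(a,b)/\theta^x(b,a)$.
In this case we may also take $u=(w_{a^{-1}})^{-1}$ and $v=w_b$.
Then $c$ agrees on $X^P$ with
$u^{-1}cu=(w_bw_{a^{-1}})(w_{a^{-1}}w_b)^{-1}$, and
$$
\mX_\Theta(b,a,1)
=\sum_{x\in X^P}\frac{\theta^x(b,a^{-1})}{\theta^x(a^{-1},b)} .
$$
This is Osorno's formula \cite[Theorem 1]{Os}, in the form given in
\cite[Section 7]{RW}.

\end{document}
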